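\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Dsg}{D_{\operatorname{sing}}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
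\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\title[Recovering singularity categories]{Recovering singularity categories from $d\mathbb{Z}$-cluster tilting subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cE$ be an exact category with enough projectives and $\cM$ a $d\bZ$-cluster tilting subcategory of finite type. We prove that the additive category $\underline{\cM}$, together with the functor $\Omega^d$, determines both the stable category and the singularity category of $\cE$. The singularity category is not assumed to be Hom-finite. For modules over a finite-dimensional algebra, $\Omega^d$ is only needed at the nodes. In particular, stably equivalent representation-finite algebras without nodes have equivalent singularity categories. The proof also attaches to every finite-dimensional algebra a triangulated category with a $d\bZ$-cluster tilting subcategory. Finally, for every $d$ we give an algebra with a $d\bZ$-cluster tilting module whose singularity category is not Hom-finite.
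\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Higher Auslander-Reiten theory, which originates in \cite{Iya07}, studies a module category through a $d$-cluster tilting subcategory. Such a subcategory often has finitely many indecomposable objects even when the module category is wild. A basic problem is to decide how much of the ambient category it remembers.

We work over an algebraically closed field $k$. Let $\cE$ be an exact category with enough projectives $\cP$, with stable category $\underline{\cE}$, and with singularity category
\[
\Dsg(\cE)=D^b(\cE)/K^b(\cP).
\]
If $\cM$ is a $d\bZ$-cluster tilting subcategory of $\cE$, then the $d$-th syzygy functor restricts to a functor $\Omega^d\colon\underline{\cM}\to\underline{\cM}$. Kvamme showed that formally inverting this functor produces a $d\bZ$-cluster tilting subcategory of $\Dsg(\cE)$ \cite{Kva21}. Thus one subcategory of $\Dsg(\cE)$ can be computed from the pair $(\underline{\cM},\Omega^d)$. It is natural to ask whether all of $\Dsg(\cE)$ can be computed from it.

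For Hom-finite categories there is a strong answer, due to Jasso and Muro \cite{JM22}. An idempotent complete Hom-finite algebraic triangulated category with a $d\bZ$-cluster tilting object $T$ is determined by the algebra $\End(T)$ and the bimodule $\Hom(T[d],T)$, and the algebras which occur are the twisted $(d+2)$-periodic ones. Their theorem was the last step in the proof of the Donovan-Wemyss conjecture. It applies to Frobenius categories, and to higher Nakayama algebras, whose singularity categories are Hom-finite by \cite{Xin23}. However, outside the Gorenstein case singularity categories need not be Hom-finite, and we will see in Example \ref{ex:glued} that the existence of a $d\bZ$-cluster tilting module does not change this.

Our main result needs neither Hom-finiteness of $\Dsg(\cE)$ nor a Gorenstein hypothesis. We say that $\cM$ is of \emphbf{finite type} if $\underline{\cM}$ is Hom-finite and has finitely many indecomposable objects up to isomorphism. In $\md\Lambda$ this just means that $\cM$ has an additive generator.

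\begin{Theorem}\label{thm:main}
Let $\cE$ and $\cE'$ be Krull-Schmidt exact categories with enough projectives, and let $\cM\subset\cE$ and $\cM'\subset\cE'$ be $d\bZ$-cluster tilting subcategories of finite type. Let $\Phi\colon\underline{\cM}\to\underline{\cM'}$ be a $k$-linear equivalence with $\Phi\Omega^d\cong\Omega^d\Phi$. Then there is a diagram
\[
\xymatrix{
\underline{\cM}\ar[r]\ar[d]^{\Phi}&\underline{\cE}\ar[r]\ar[d]^{\Psi}&\Dsg(\cE)\ar[d]^{\Theta}\\
\underline{\cM'}\ar[r]&\underline{\cE'}\ar[r]&\Dsg(\cE')
}
\]
commuting up to isomorphism, where $\Psi$ is an equivalence with $\Psi\Omega\cong\Omega\Psi$ and $\Theta$ is a triangle equivalence.
\end{Theorem}

No compatibility of $\Phi$ with triangles or $(d+2)$-angles is required. With $d=1$ the theorem applies, for instance, to all complete local Cohen-Macaulay $k$-algebras of finite Cohen-Macaulay type with residue field $k$.

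For module categories even the functor $\Omega^d$ can nearly be forgotten. Call a pair $(Y,Z)$ of indecomposable non-projective objects of $\cM$ a \emphbf{node} if there is a $d$-almost split sequence
\[
0\to Z\to E_d\to\cdots\to E_1\to Y\to 0
\]
in which all the $E_i$ are projective. For $d=1$ this says that $Z$ is a node in the sense of Mart\'inez-Villa \cite{MV80}.

\begin{Theorem}\label{thm:nodes}
Let $\Lambda$ and $\Lambda'$ be finite-dimensional algebras, and let $\cM\subset\md\Lambda$ and $\cM'\subset\md\Lambda'$ be $d\bZ$-cluster tilting subcategories of finite type. Then the conclusion of Theorem \ref{thm:main} holds for every $k$-linear equivalence $\Phi\colon\underline{\cM}\to\underline{\cM'}$ which induces a bijection between the nodes. In particular, if there are no nodes, then the stable endomorphism algebra of a $d\bZ$-cluster tilting module determines $\underline{\md}\,\Lambda$ and $\Dsg(\Lambda)$.
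\end{Theorem}

The condition on nodes cannot be dropped, see Example \ref{ex:nodes}. The case $d=1$ concerns all algebras of finite representation type.

\begin{Corollary}\label{cor:finite}
The following hold:
\begin{enumerate}
\item Stably equivalent representation-finite algebras without nodes have triangle equivalent singularity categories.
\item The singularity category of a standard representation-finite algebra depends only on the translation quiver obtained from its Auslander-Reiten quiver by deleting the projective vertices.
\end{enumerate}
\end{Corollary}

Every representation-finite algebra is standard if the characteristic of $k$ is not $2$ \cite{BGRS85}.

The reconstruction is explicit. Let $\Gamma$ be a basic finite-dimensional algebra with primitive idempotents $e_1,\dots,e_n$, and let $u=(u_{ab})$ be an $n\times n$ matrix of non-negative integers. Consider the $\Gamma$-bimodules
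\[
Q(u)=\bigoplus_{a,b}(\Gamma e_a\otimes_k e_b\Gamma)^{u_{ab}}\qquad\text{and}\qquad X_d(\Gamma,u)=\Omega^{d+2}_{\Gamma^e}(\Gamma)\oplus Q(u),
\]
where the syzygy is taken in the minimal bimodule resolution. We construct a dg algebra $B_d(\Gamma,u)$, essentially by truncating a free resolution of the algebra $\Gamma$ and adding $u_{ab}$ free generators from $a$ to $b$ in degree $-d$. We then put
\[
\cC_d(\Gamma,u)=\per B_d(\Gamma,u)/\fd B_d(\Gamma,u),
\]
where $\fd$ denotes the dg modules with finite-dimensional total cohomology.

\begin{Theorem}\label{thm:model}
The following hold for all $d\geq 1$:
\begin{enumerate}
\item For all $\Gamma$ and $u$, the triangulated category $\cC_d(\Gamma,u)$ has a $d\bZ$-cluster tilting subcategory equivalent to the stabilization of $\proj\Gamma$ with respect to $-\otimes_\Gamma X_d(\Gamma,u)$.
\item Let $\cE$ and $\cM$ be as in Theorem \ref{thm:main}, and write $\underline{\cM}\cong\proj\Gamma$. Then $\Omega^d\cong-\otimes_\Gamma X_d(\Gamma,u)$ for a unique $u$, and there is a triangle equivalence $\Dsg(\cE)\cong\cC_d(\Gamma,u)$.
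\end{enumerate}
\end{Theorem}

Part (1) shows that, once Hom-finiteness is given up, no periodicity condition on $\Gamma$ is needed to produce a category with a $d\bZ$-cluster tilting subcategory.

The description of a singularity category as a quotient $\per B/\fd B$ goes back to Kalck and Yang \cite{KY16}, who also computed $B$ from the Auslander-Reiten quiver for standard Frobenius categories of finite type. A general reconstruction of a stable dg category from the dg structure on a cluster tilting subcategory is given in \cite{Tom26}. What has to be shown here is that this dg structure carries no further information. In the Hom-finite case this is proved in \cite{JM22} by $A_\infty$-obstruction theory; see also the work of Karmazyn, Lepri and Wemyss on contraction algebras. We use instead a cell attachment argument, modelled on Whitehead's comparison of finite complexes with a given fundamental group and highly connected universal cover.

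Our results have two limitations. We do not treat subcategories of infinite type. Also, our input is the pair $(\underline{\cM},\Omega^d)$ before stabilization. We do not know whether its stabilization alone determines $\Dsg(\cE)$, or whether $\Dsg(\cE)$ has a unique enhancement, except in the Hom-finite case covered by \cite{JM22}.

The paper is organized as follows. Sections \ref{sec:ct} and \ref{sec:dg} contain preliminaries. In Section \ref{sec:special} we classify the dg algebras which are relevant for us, and in Section \ref{sec:category} we study their triangulated categories. Theorems \ref{thm:main} and \ref{thm:model} are proved in Section \ref{sec:exact}, and Theorem \ref{thm:nodes} and Corollary \ref{cor:finite} in Section \ref{sec:nodes}. Section \ref{sec:examples} contains examples.

\section{Cluster tilting subcategories}\label{sec:ct}

All categories and functors are $k$-linear, exact categories are essentially small, and modules are right modules. A full subcategory $\cM$ of an exact or triangulated category is \emphbf{$d$-cluster tilting} if it is functorially finite and
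\[
\cM=\{C\mid \Ext^i(\cM,C)=0\text{ for }0<i<d\}=\{C\mid \Ext^i(C,\cM)=0\text{ for }0<i<d\}.
\]
In the exact case it is also required to be generating and cogenerating. It is \emphbf{$d\bZ$-cluster tilting} if in addition $\Ext^i(\cM,\cM)=0$ for $i\notin d\bZ$. We use the following results from \cite[Remark 4.2, Proposition 4.4, Theorem 6.1]{Kva21}.

\begin{Proposition}\label{prop:ct}
Let $\cE$ be an exact category with enough projectives, and let $\cM$ be a full additive subcategory which is closed under summands and satisfies $\Ext^i_{\cE}(\cM,\cM)=0$ for $0<i<d$.
\begin{enumerate}
\item $\cM$ is $d$-cluster tilting if and only if for every $C\in\cE$ there are exact sequences
\[
0\to M_d\to\cdots\to M_1\to C\to0,\qquad 0\to C\to M^0\to\cdots\to M^{d-1}\to0
\]
with all $M_i,M^i\in\cM$. In this case $\cM$ is $d\bZ$-cluster tilting if and only if $\Omega^d\underline{\cM}\subset\underline{\cM}$.
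\item If $\cM$ is $d$-cluster tilting, $M,M'\in\cM$, $C\in\cE$ and $0<i<d$, then $\sHom(\Omega^iM,M')=0$, and $\Omega$ induces a bijection $\sHom(\Omega^{i-1}M,C)\to\sHom(\Omega^iM,\Omega C)$.
\end{enumerate}
\end{Proposition}

By dimension shifting, the first sequence in (1) stays exact under $\Hom(M,-)$ for all $M\in\cM$.

\begin{Lemma}\label{lem:negative}
If $\cM$ is $d\bZ$-cluster tilting and $M,M'\in\cM$, then $\sHom(M,\Omega^jM')=0$ for $0<j<d$.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:ct} (2) this space is isomorphic to $\sHom(\Omega^{d-j}M,\Omega^dM')$. The latter vanishes since $\Omega^dM'\in\underline{\cM}$.
\end{proof}

\section{Non-positive dg algebras}\label{sec:dg}

From now on a dg algebra $B$ is concentrated in degrees $\leq0$, and $\Gamma=H^0(B)$ is basic and finite-dimensional. We assume that $B$ comes with orthogonal idempotents $e_1,\dots,e_n$ with sum $1$ which lift primitive idempotents of $\Gamma$, and that morphisms preserve them. Put $K=\bigoplus ke_a$. Unadorned tensor products are over $K$. Let $S_1,\dots,S_n$ be the simple $\Gamma$-modules and $S$ their direct sum.

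The derived category $D(B)$ has a t-structure with heart the category of $\Gamma$-modules, and $H^0$ gives an equivalence $\add B\cong\proj\Gamma$. For $a\leq b$ we put
\[
\per^{[a,b]}B=(\add B[-b])*\cdots*(\add B[-a]).
\]
Here $\mathcal X*\mathcal Y$ consists of the objects $Z$ in a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

\begin{Lemma}\label{lem:terms}
A dg module $N$ with cohomology bounded above lies in $\per^{[a,b]}B$ if and only if $\Hom(N,S[-c])$ is finite-dimensional for $a\leq c\leq b$ and zero for all other $c$. In particular, every perfect module lies in some $\per^{[a,b]}B$.
\end{Lemma}

\begin{proof}
The condition is clearly necessary. Conversely, let $H^c(N)$ be the top non-zero cohomology. Then $\Hom(N,S[-c])=\Hom_\Gamma(H^c(N),S)\neq0$, so $a\leq c\leq b$ and $H^c(N)$ is finitely generated. Choose $P\in\add B$ and a morphism $P[-c]\to N$ inducing a projective cover on $H^c$. Its cone $N'$ has cohomology in degrees $<c$, and $\Hom(N',S[j])\cong\Hom(N,S[j])$ for $j\neq-c$. The claim follows by induction.
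\end{proof}

Our main tool is the complex of $\Gamma$-bimodules
\[
\sP(B)=\Gamma\Lt_B\Gamma.
\]
To describe it, replace $B$ by a \emphbf{semi-free} resolution. This is a tensor algebra $T_K(V)$ with $V=\bigoplus_{j\geq0}V_j$ and $V_j$ in degree $-j$. The cone of the map $B\otimes V\otimes B\to B\otimes B$ given by $v\mapsto v\otimes1-1\otimes v$ is a semi-free resolution of the bimodule $B$. Hence $\sP(B)$ is a complex of projective bimodules with terms
\[
P_0=\Gamma\otimes\Gamma,\qquad P_{j+1}=\Gamma\otimes V_j\otimes\Gamma .
\]
Write $x\mapsto\overline x$ for the projection $B\to\Gamma$, and define $\lambda\colon B^{-j}\to P_{j+1}$ by
\[
\lambda(v_1\cdots v_r)=\sum_i\overline{v_1\cdots v_{i-1}}\otimes v_i\otimes\overline{v_{i+1}\cdots v_r}.
\]
For $v\in V_j$ with $j\geq1$, the differential of $\sP(B)$ sends $1\otimes v\otimes1$ to $\lambda(\partial v)$, up to a sign which we suppress. A morphism $f$ of semi-free dg algebras which is the identity on $H^0$ induces the chain map $\sP(f)$ given by $1\otimes v\otimes1\mapsto\lambda(fv)$.

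The following are the Hurewicz and Whitehead theorems for dg algebras.

\begin{Lemma}\label{lem:hurewicz}
The following hold:
\begin{enumerate}
\item Assume $H^{-j}(B)=0$ for $0<j<d$. Then $H_0\sP(B)=\Gamma$ and $H_j\sP(B)=0$ for $0<j\leq d$, and $\lambda$ induces an isomorphism of bimodules $H^{-d}(B)\cong H_{d+1}\sP(B)$.
\item Let $f\colon B\to B'$ be the identity on $H^0$. If $\sP(f)$ is a quasi-isomorphism, then so is $f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), let $J$ be the kernel of $B\to\Gamma$. There is a triangle
\[
\Gamma\Lt_BJ\to\Gamma\to\sP(B)\to\Gamma\Lt_BJ[1].
\]
The first term has cohomology in degrees $\leq-d$, and its cohomology in degree $-d$ is $H^{-d}(B)$. This gives the homology of $\sP(B)$. Let $z$ be a cycle of degree $-d$. Omitting the right-hand bars in the formula for $\lambda(z)$ gives a lift of $\lambda(z)$ to $\Gamma\otimes V\otimes B$, and the boundary of this lift is $\pm1\otimes z$. So $\lambda$ is inverse to the connecting map up to sign.

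For (2), note that the derived tensor product with $\Gamma$ preserves the top cohomology. It therefore reflects isomorphisms between dg modules which are bounded above. Now $\sP(f)$ is obtained by applying $-\Lt_{B'}\Gamma$ to the multiplication $\mu\colon\Gamma\Lt_BB'\to\Gamma$, so $\mu$ is an isomorphism. Since $\mu\circ(\Gamma\Lt_Bf)$ is the identity, $\Gamma\Lt_Bf$ is an isomorphism. Hence so is $f$.
\end{proof}

\section{Special dg algebras}\label{sec:special}

\begin{Definition}
A dg algebra $B$ is \emphbf{$d$-special} if it satisfies the following:
\begin{enumerate}
\item $H^{-j}(B)=0$ for $0<j<d$;
\item $\Ext^j_B(S,S)$ is zero for $j>d+1$ and finite-dimensional for $j=d+1$.
\end{enumerate}
\end{Definition}

Let $R$ be the minimal projective bimodule resolution of $\Gamma$, and let $R_{\leq d+1}$ be the complex $R_{d+1}\to\cdots\to R_0$.

\begin{Lemma}\label{lem:excess}
Let $B$ be $d$-special. There is a unique matrix $u$ for which there is a homotopy equivalence
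\begin{equation}\label{eq:P}
\sP(B)\simeq R_{\leq d+1}\oplus Q(u)[d+1].
\end{equation}
We have $H^{-d}(B)\cong X_d(\Gamma,u)$, and
\[
\dim\Ext^j_B(S_a,S_b)=
\begin{cases}
\dim\Ext^j_\Gamma(S_a,S_b)&\text{if } j\leq d,\\
\dim\Ext^j_\Gamma(S_a,S_b)+u_{ab}&\text{if } j=d+1.
\end{cases}
\]
\end{Lemma}

\begin{proof}
The complex $\sP(B)$ is homotopy equivalent to a minimal complex $P$ of projective bimodules. We have
\[
\mathbf R\!\Hom_B(S_a,S_b)\cong\Hom_\Gamma(S_a\otimes_\Gamma P,S_b).
\]
Hence $\dim\Ext^j_B(S_a,S_b)$ is the multiplicity of $\Gamma e_a\otimes_ke_b\Gamma$ in $P_j$. The same holds for $\Gamma$ and $R$. In particular, $P_j=0$ for $j>d+1$, and $P_{d+1}$ is finitely generated.

By Lemma \ref{lem:hurewicz} (1), $P$ agrees with $R$ in degrees $\leq d$, and $P_{d+1}$ maps onto $\Omega^{d+1}_{\Gamma^e}(\Gamma)$. This surjection is the direct sum of a projective cover and a zero map $Q(u)\to0$. This proves \eqref{eq:P} and the dimension formula. Taking $H_{d+1}$ in \eqref{eq:P} gives $H^{-d}(B)$.
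\end{proof}

We call $u$ the \emphbf{excess} of $B$. By the Krull-Schmidt theorem it is determined by the bimodule $H^{-d}(B)$. The next result shows that $\Gamma$ and $u$ form a complete set of invariants, and that they are subject to no condition.

\begin{Theorem}\label{thm:special}
For all $\Gamma$ and $u$ there is a $d$-special dg algebra $B_d(\Gamma,u)$ with zeroth cohomology $\Gamma$ and excess $u$. Every $d$-special dg algebra with zeroth cohomology $\Gamma$ and excess $u$ is connected to it by quasi-isomorphisms which induce the identity on $\Gamma$.
\end{Theorem}

\begin{proof}
We first construct $B_d(\Gamma,u)$. Choose a finite presentation of $\Gamma$. It defines a semi-free dg algebra on finitely many generators of degrees $0$ and $-1$, with zeroth cohomology $\Gamma$. For $j=1,\dots,d-1$ in turn, kill $H^{-j}$ by adjoining generators of degree $-j-1$. Finitely many suffice, since at that stage $H^{-j}$ is finite-dimensional by Lemma \ref{lem:hurewicz} (1). We obtain a finitely generated dg algebra $F_0=T_K(V_0\oplus\cdots\oplus V_d)$ with $H^{-j}(F_0)=0$ for $0<j<d$.

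The complex $\sP(F_0)$ has finitely generated terms in degrees $0,\dots,d+1$, so $F_0$ is $d$-special. If $w$ is its excess, then $\sP(F_0)$ is the direct sum of $R_{\leq d+1}$, of $Q(w)[d+1]$, and of a contractible complex. Let
\[
\pi\colon\Gamma\otimes V_d\otimes\Gamma\to Q(w)
\]
be the resulting projection. Using $\lambda$, we regard $Q(w)$ as a subbimodule of $H^{-d}(F_0)$. Choose cycles $z_1,\dots,z_r\in F_0$ representing its standard generators $e_a\otimes e_b$. Let $F_1$ be obtained from $F_0$ by adjoining generators $y_i$ of degree $-d-1$ with $\partial y_i=z_i$. Then $\sP(F_1)\simeq R_{\leq d+1}$.

Finally, let $F$ be obtained from $F_1$ by adjoining, for all $a$ and $b$, exactly $u_{ab}$ generators $x=e_axe_b$ of degree $-d$ with $\partial x=0$. The last two steps do not change the cohomology in degrees $>-d$, and
\[
\sP(F)=\sP(F_1)\oplus Q(u)[d+1].
\]
So $F$ is $d$-special with excess $u$. We put $B_d(\Gamma,u)=F$.

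Now let $B$ be $d$-special with zeroth cohomology $\Gamma$ and excess $u$. We may assume that $B$ is semi-free. The identity of $\Gamma$ lifts to a morphism $g\colon F_0\to B$. Indeed, it lifts on $V_0$ and $V_1$ since $H^0(B)=\Gamma$. It extends over $V_j$ for $2\leq j\leq d$ since $H^{-j+1}(B)=0$.

Next we modify $g$ so that it extends to $F_1$. Let $g_*\colon H^{-d}(F_0)\to H^{-d}(B)$ be the induced map. Choose a $K$-bilinear map $c$ from $V_d$ to the cycles of $B$ such that $c(v)$ represents $g_*\pi(1\otimes v\otimes1)$. Define $f\colon F_0\to B$ by $f=g$ on $V_j$ for $j<d$, and by $f=g-c$ on $V_d$. This is again a morphism of dg algebras. If a word of degree $-d$ contains a letter from $V_d$, then all its other letters have degree $0$. Therefore
\[
f_*[z]=g_*[z]-g_*\pi\lambda(z)
\]
for every cycle $z$ of degree $-d$. In particular $f_*[z_i]=0$, so $f$ extends to $F_1$.

Fix a homotopy equivalence \eqref{eq:P} for $B$. It exhibits $Q(u)$ as a summand of $H^{-d}(B)$. Extend $f$ to $F$ by sending the generators $x$ to cycles which represent the standard generators of this summand. Up to homotopy equivalence, $\sP(f)$ is then an endomorphism of $R_{\leq d+1}\oplus Q(u)[d+1]$ of the form
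\[
\begin{bmatrix}\theta&0\\ *&1\end{bmatrix},
\]
where $\theta$ induces an isomorphism on $H_0$. Each $R_j$ is a projective cover of $\Omega^j_{\Gamma^e}(\Gamma)$, so by induction $\theta$ is an isomorphism in every degree $j\leq d+1$. Hence $\sP(f)$ is a quasi-isomorphism, and $f$ is a quasi-isomorphism by Lemma \ref{lem:hurewicz} (2).
\end{proof}

\section{The triangulated category of a special dg algebra}\label{sec:category}

In this section $B$ is $d$-special with excess $u$, and $X=X_d(\Gamma,u)$. By Lemmas \ref{lem:terms} and \ref{lem:excess}, every finite-dimensional $\Gamma$-module lies in $\per^{[-d-1,0]}B$. In particular, $\fd B\subset\per B$.

\begin{Lemma}\label{lem:truncation}
The following hold:
\begin{enumerate}
\item The functor $N\mapsto(\tau_{\leq-1}N)[-d]$ preserves $\add B$. It corresponds to the endofunctor $-\otimes_\Gamma X$ of $\proj\Gamma$.
\item $H^j(B)$ is finite-dimensional for all $j$, and zero for $j\notin d\bZ$.
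\item If $N\in\per B$, then $\tau_{\leq a}N\in\per^{[a-d+1,a]}B$ for all $a\ll0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The module $\tau_{\leq-1}B$ has cohomology in degrees $\leq-d$, so $\Hom(\tau_{\leq-1}B,S[j])=0$ for $j<d$. The triangle $\tau_{\leq-1}B\to B\to\Gamma\to$ shows that this space is finite-dimensional for $j=d$ and zero for $j>d$. Hence $\tau_{\leq-1}B\in\add B[d]$ by Lemma \ref{lem:terms}. Since $H^{-d}(N)\cong H^0(N)\otimes_\Gamma H^{-d}(B)$ for $N\in\add B$, we obtain (1). Iterating (1) gives (2).

For (3), note that $\tau_{>a}N\in\fd B$ by (2). It is an extension of shifted $\Gamma$-modules in degrees $>a$, so $\Hom(\tau_{>a}N,S[-c])=0$ for $c<a-d$. Choose $a$ so small that $\Hom(N,S[-c])=0$ for $c\leq a-d$. The truncation triangle then gives $\Hom(\tau_{\leq a}N,S[-c])=0$ for $c\leq a-d$. This space also vanishes for $c>a$, and we conclude by Lemma \ref{lem:terms}.
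\end{proof}

\begin{Proposition}\label{prop:category}
Let $\cS$ be the full subcategory of $\cC=\per B/\fd B$ consisting of the objects isomorphic to $N[dj]$ with $N\in\add B$ and $j\in\bZ$. Then $\cS$ is $d\bZ$-cluster tilting, and it is equivalent to the stabilization of $\proj\Gamma$ with respect to $-\otimes_\Gamma X$.
\end{Proposition}

\begin{proof}
For $N\in\per B$, the morphisms $\tau_{\leq a}N\to N$ have cones in $\fd B$. They are cofinal among all morphisms to $N$ with this property, since any morphism from $N$ to an object of $\fd B$ vanishes on $\tau_{\leq a}N$ for $a\ll0$. Therefore
\[
\Hom_{\cC}(N,N')=\colim_{a\to-\infty}\Hom(\tau_{\leq a}N,N')=\colim_{a\to-\infty}\Hom(\tau_{\leq a}N,\tau_{\leq a}N').
\]
Let $a$ run through $d\bZ$. By Lemma \ref{lem:truncation} (1), the last colimit identifies $\cS$ with the stabilization. In particular $\cS$ is additive. It is closed under summands, since an idempotent in a colimit of rings comes from an idempotent at a finite stage.

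By Lemma \ref{lem:truncation} (1) and (2), the first colimit shows that $\Hom_{\cC}(\cS,\cS[i])=0$ for $i\notin d\bZ$. Lemma \ref{lem:truncation} (3) gives
\[
\cC=\cS*\cS[1]*\cdots*\cS[d-1].
\]
Shifting, we also get $\cC=\cS[1-d]*\cdots*\cS$. These properties imply that $\cS$ is $d\bZ$-cluster tilting, by \cite[Proposition 5.3]{Kva21}.
\end{proof}

\section{Stable categories and singularity categories}\label{sec:exact}

Let $\cE$ be a Krull-Schmidt exact category with enough projectives $\cP$, and let $\cM$ be a $d\bZ$-cluster tilting subcategory of finite type. Let $M$ be the direct sum of representatives of the indecomposable non-projective objects of $\cM$, and put $\Gamma=\underline{\End}(M)$. We consider the categories
\[
\cK=K^b(\cM)\qquad\text{and}\qquad\cD=\cK/K^b(\cP).
\]
We say that a complex $Y$ is \emphbf{exact in degree $i$} if $H^i\Hom(P,Y)=0$ for all $P\in\cP$. Since $\cE$ is idempotent complete and has enough projectives, a bounded complex is acyclic if and only if it is exact in all degrees.

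The first part of the next lemma is a version of silting reduction \cite{IY18}.

\begin{Lemma}\label{lem:hom}
Let $N,Y\in\cK$.
\begin{enumerate}
\item Assume $N$ is concentrated in degrees $\geq0$ and $Y$ is exact in positive degrees. Then $\Hom_{\cK}(N,Y)\to\Hom_{\cD}(N,Y)$ is surjective, and its kernel consists of the morphisms factoring through an object of $\cP$.
\item Assume $N$ is concentrated in degrees $0,\dots,d-1$ and $Y$ is concentrated in degrees $\geq0$. Then $\Hom_{\cK}(N,Y)\to\Hom_{D^b(\cE)}(N,Y)$ is bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $Q\in K^b(\cP)$, let $Q^{\geq0}\to Q\to Q^{<0}\to$ be the triangle of brutal truncations. The assumptions in (1) give
\[
\Hom_{\cK}(N,Q^{<0})=0,\qquad\Hom_{\cK}(Q^{\geq0},Y[1])=0,\qquad\Hom_{\cK}(Q^{\geq1},Y)=0.
\]
A morphism in $\cD$ is represented by $N\to Y'\leftarrow Y$, where $Y\to Y'\to Q\to Y[1]$ is a triangle with $Q\in K^b(\cP)$. By the second equality, $Q\to Y[1]$ factors through $Q^{<0}$, so we may assume $Q=Q^{<0}$. By the first equality, $N\to Y'$ then lifts to $Y$. If a morphism $N\to Y$ vanishes in $\cD$, then it factors through some $Q\in K^b(\cP)$. By the first equality it factors through $Q^{\geq0}$, and by the third through $Q^0$. This proves (1).

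For (2), we claim that $\Hom_{\cK}(N,Y[j])\to\Hom_{D^b(\cE)}(N,Y[j])$ is bijective for $j\leq0$ and injective for $j=1$. For stalk complexes this holds since $\Ext^i_{\cE}(\cM,\cM)=0$ for $0<i<d$. By the five lemma it is preserved under extensions in both variables.
\end{proof}

For $C\in\cE$, let $\iota C\in\cK$ be a coresolution $M^0\to\cdots\to M^{d-1}$ as in Proposition \ref{prop:ct}, placed in degrees $0,\dots,d-1$. By Lemma \ref{lem:hom}, this defines a fully faithful functor $\iota\colon\underline{\cE}\to\cD$. It is isomorphic to the canonical functor on $\underline{\cM}$.

\begin{Lemma}\label{lem:iota}
The essential image of $\iota$ is $\cM[1-d]*\cdots*\cM[-1]*\cM$. For $j\geq0$ there are natural isomorphisms
\[
\Hom_{\cD}(\iota C',\iota C[-j])\cong\sHom(C',\Omega^jC).
\]
\end{Lemma}

\begin{proof}
The image is clearly contained in the given subcategory. Conversely, we show by induction on $r\leq d-1$ that each $Y\in\cM[-r]*\cdots*\cM$ is isomorphic in $\cD$ to a coresolution concentrated in degrees $0,\dots,r$. This is clear for $r=0$. For $r>0$ there is a triangle $Y\to M^0\to\iota C'\to Y[1]$ with $M^0\in\cM$, where by induction $\iota C'$ is concentrated in degrees $0,\dots,r-1$. The middle morphism comes from a morphism $M^0\to C'$ in $\cE$. After adding a projective summand to $M^0$, we may assume that it is an admissible epimorphism. Splicing it with $\iota C'$ gives a coresolution of its kernel which is isomorphic to $Y$ in $\cD$.

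For the second claim, splice $j$ terms of a projective resolution of $C$ with $\iota C$. This gives a complex
\[
Y=(P_{j-1}\to\cdots\to P_0\to M^0\to\cdots\to M^{d-1})
\]
in degrees $\geq0$. It is isomorphic to $\iota C[-j]$ in $\cD$, and to $\Omega^jC$ in $D^b(\cE)$. Now apply both parts of Lemma \ref{lem:hom} to $\iota C'$ and $Y$. Naturality holds because a morphism between two objects $C$ lifts to a chain map between the complexes $Y$.
\end{proof}

The category $\cD$ is enhanced by the dg quotient of $C^b(\cM)$ by $C^b(\cP)$ \cite{Dri04}. Consider the dg endomorphism algebra of $M$ in this quotient. By Lemma \ref{lem:hom} (1) its cohomology is zero in positive degrees and is $\Gamma$ in degree $0$. Let $B$ be its truncation to degrees $\leq0$.

Since $M$ generates $\cD$ as a thick subcategory, we get a fully faithful triangle functor $\cD\to\per B$ sending $M$ to $B$. Its image contains $\add B$, so it is an equivalence by Lemma \ref{lem:terms}. We identify $\cD$ with $\per B$.

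\begin{Proposition}\label{prop:B}
The following hold:
\begin{enumerate}
\item $B$ is $d$-special, and $H^{-d}(B)\cong\sHom(M,\Omega^dM)$ as bimodules.
\item $\iota$ gives an equivalence $\underline{\cE}\cong\per^{[0,d-1]}B$.
\item The canonical functor $\cD\to\Dsg(\cE)$ induces a triangle equivalence $\per B/\fd B\cong\Dsg(\cE)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Lemma \ref{lem:iota} gives (2), and also $H^{-j}(B)\cong\sHom(M,\Omega^jM)$. This space vanishes for $0<j<d$ by Lemma \ref{lem:negative}.

Let $\cA\subset\cK$ consist of the acyclic complexes. They are right orthogonal to $K^b(\cP)$, so
\begin{equation}\label{eq:acyclic}
\Hom_{\cK}(N,E)\cong\Hom_{\cD}(N,E)\qquad\text{for }N\in\cK\text{ and }E\in\cA.
\end{equation}
Let $Y$ be an indecomposable summand of $M$. Take an admissible epimorphism $P\to Y$ with $P$ projective, together with lifts of a basis of the radical of $\sHom(M,Y)$. They define an admissible epimorphism $E_1\to Y$ which is right almost split in $\cM$. Resolving its kernel as in Proposition \ref{prop:ct} gives an acyclic complex
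\[
E=(E_{d+1}\to\cdots\to E_1\to Y)
\]
in degrees $-d-1,\dots,0$. The cohomology of $\Hom(M,E)$ is the simple module $S_Y$ in degree $0$. By \eqref{eq:acyclic}, $E$ corresponds to $S_Y\in D(B)$. Hence $S_Y\in\per^{[-d-1,0]}B$, and $B$ is $d$-special. This proves (1).

By \eqref{eq:acyclic}, $\cA$ embeds as a full triangulated subcategory of $\per B$. Its objects have bounded cohomology, so they lie in $\fd B$ by Lemma \ref{lem:truncation} (2). Since it contains the simple modules, it is equal to $\fd B$. To prove (3), it therefore suffices to show that $\cK/\cA\cong D^b(\cE)$.

Consider the complexes $C\in K^b(\cE)$ admitting a triangle $N\to C\to Z\to$ with $N\in\cK$ and $Z\in\cK^\perp$. They form a triangulated subcategory. It contains all stalk complexes, by the remark following Proposition \ref{prop:ct}, so it is all of $K^b(\cE)$. Hence $K^b(\cE)/\cK^\perp\cong\cK$. The complexes in $\cK^\perp$ are acyclic, since $\cP\subset\cM$. Factoring out all acyclic complexes now gives $D^b(\cE)\cong\cK/\cA$.
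\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Part (1) is Proposition \ref{prop:category} applied to $B_d(\Gamma,u)$. For (2), the equivalence $\sHom(M,-)\colon\underline{\cM}\to\proj\Gamma$ identifies $\Omega^d$ with $-\otimes_\Gamma\sHom(M,\Omega^dM)$. By Proposition \ref{prop:B} (1) and Lemma \ref{lem:excess}, this bimodule is $X_d(\Gamma,u)$, where $u$ is the excess of $B$. The matrix $u$ is unique by the Krull-Schmidt theorem. The claim now follows from Theorem \ref{thm:special} and Proposition \ref{prop:B} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ and $B'$ be the dg algebras of $M$ and $M'=\Phi M$, and identify $H^0(B)$ with $H^0(B')$ using $\Phi$. The isomorphism $\Phi\Omega^d\cong\Omega^d\Phi$ gives an isomorphism of bimodules $H^{-d}(B)\cong H^{-d}(B')$. So $B$ and $B'$ have the same excess.

By Theorem \ref{thm:special} there is a triangle equivalence $\per B\cong\per B'$ which restricts to $\Phi$ on $\add B\cong\underline{\cM}$. It preserves the subcategories $\per^{[0,d-1]}$ and $\fd$. By Proposition \ref{prop:B} it therefore induces equivalences $\Psi$ and $\Theta$ making the diagram commute. Finally, by Lemma \ref{lem:iota} the object $\Omega C$ represents the functor $\Hom_{\cD}(\iota-,\iota C[-1])$ on $\underline{\cE}$. Hence $\Psi\Omega\cong\Omega\Psi$ by Yoneda's lemma.
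\end{proof}

\section{Nodes}\label{sec:nodes}

We keep the notation of the previous section, with $\cE=\md\Lambda$ for a finite-dimensional algebra $\Lambda$. Put $\widetilde M=M\oplus\Lambda$ and $A=\End_\Lambda(\widetilde M)$. By \cite[Theorem 3.3.1]{Iya07}, every indecomposable non-projective $Y\in\cM$ is the end term of a $d$-almost split sequence
\[
E=(\tau_dY\to E_d\to\cdots\to E_1\to Y).
\]
Here $\tau_dY$ is indecomposable and all the maps are radical. Moreover, $\Hom(\widetilde M,E)$ is a minimal projective resolution of the simple $A$-module $S_Y$, and the $k$-dual of $\Hom(E,\widetilde M)$ is a minimal injective resolution of $S_{\tau_dY}$.

\begin{Proposition}\label{prop:nodes}
The excess of $B$ is given by $u_{YZ}=1$ if $(Y,Z)$ is a node, and by $u_{YZ}=0$ otherwise.
\end{Proposition}

\begin{proof}
The dg functor $C^b(\cM)\to C^b(\underline{\cM})$ annihilates $C^b(\cP)$, and on the dg quotient it induces the projection $B\to\Gamma$. Hence $S_Y\Lt_B\Gamma\cong\sHom(M,E)$, and this is a minimal complex. By \eqref{eq:P} it is isomorphic to
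\[
(S_Y\otimes_\Gamma R_{\leq d+1})\oplus\bigoplus_Z\sHom(M,Z)^{u_{YZ}}[d+1].
\]
The first summand is a truncated minimal projective resolution. So its leftmost differential is non-zero on every indecomposable summand. It follows that $u_{YZ}=1$ if $Z=\tau_dY$ is non-projective and $Z\to E_d$ is zero in $\underline{\cM}$, and that $u_{YZ}=0$ in all other cases. In particular, $u_{YZ}=1$ if $(Y,Z)$ is a node.

Conversely, assume $u_{YZ}=1$. Since $Z\to E_d$ is left almost split, all radical morphisms starting in $Z$ vanish in $\underline{\cM}$. This means that $S_Z$ is an injective $\Gamma$-module. Let $W$ be an indecomposable summand of $M$ and let $1\leq j\leq d$. By \eqref{eq:acyclic} and Lemma \ref{lem:excess},
\[
\dim\Ext^j_A(S_W,S_Z)=\dim\Ext^j_B(S_W,S_Z)=\dim\Ext^j_\Gamma(S_W,S_Z)=0.
\]
The minimal injective resolution of $S_Z$ shows that the left-hand side is the multiplicity of $W$ in $E_{d+1-j}$. So all the $E_i$ are projective, and $(Y,Z)$ is a node.
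\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodes}]
By Proposition \ref{prop:nodes}, the dg algebras of $M$ and $\Phi M$ have the same excess. This is all that was used in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Part (1) is Theorem \ref{thm:nodes} for $d=1$.

For (2), let $\Delta$ be the Auslander-Reiten quiver of $\Lambda$ with the projective vertices deleted. Let $F$ be the semi-free dg algebra with the following generators. The arrows of $\Delta$ are generators of degree $0$. For each $Y\in\Delta$ with $\tau Y\in\Delta$ there is one generator of degree $-1$, whose differential is the sum of the paths of length two from $\tau Y$ to $Y$ in $\Delta$.

Since $\Lambda$ is standard, its indecomposable modules form the mesh category of the Auslander-Reiten quiver, so $H^0(F)\cong\Gamma$. The complex $\sP(F)$ is minimal and concentrated in degrees $0,1,2$. Hence $F$ is $1$-special, and $\Ext^2_F(S_Y,S_Z)$ is one-dimensional for $Z=\tau Y$ and zero otherwise. The almost split sequences show that the same holds for $B$. So $F$ and $B$ have the same excess by Lemma \ref{lem:excess}. Theorem \ref{thm:special} and Proposition \ref{prop:B} now give
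\[
\Dsg(\Lambda)\cong\per F/\fd F.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

We first show that the nodes have to be recorded. We then give examples whose singularity categories are not Hom-finite. For these we use that
\[
\Hom_{\Dsg(\Lambda)}(C,C')=\colim_j\sHom(\Omega^jC,\Omega^jC')
\]
by \cite{KV87}. So if $S$ is a non-projective simple module with $\Omega^mS\cong S^r$ for some $m\geq1$ and $r\geq2$, then $\End_{\Dsg(\Lambda)}(S)$ is the union of the matrix algebras $M_{r^j}(k)$, and is infinite-dimensional. Such endomorphism rings are familiar from algebras with radical square zero \cite{Che11}.

\begin{Example}\label{ex:nodes}
Consider the radical square zero algebras of a linearly oriented quiver with $d+1$ vertices and of an oriented cycle with $d$ vertices. Both have a $d\bZ$-cluster tilting module with a single non-projective summand, which is simple. So $\Gamma=k$ in both cases. The first algebra has no node, and $B_d(k,0)=k$ gives the zero singularity category. The second has one node, and $B_d(k,1)=k[x]$ with $x$ in degree $-d$ gives a non-zero singularity category.
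\end{Example}

\begin{Example}
Let $\Lambda$ be given by two oriented cycles $0\to1\to2\to0$ and $0\to1'\to2'\to0$. The relations are all paths of length three, together with the paths $2\to0\to1'$ and $2'\to0\to1$. This is a string algebra. A string can change direction only at the vertex $0$, and there is no non-zero path of positive length from $0$ to $0$. So a string changes direction at most once, and $\Lambda$ is representation-finite.

Every vertex is the middle of a non-zero path of length two, so $\Lambda$ has no nodes. The module $\Omega S_0$ is the direct sum of two uniserial modules of length two, each with syzygy $S_0$. Hence $\Omega^2S_0\cong S_0^2$, and $\Dsg(\Lambda)$ is not Hom-finite. By Theorem \ref{thm:nodes} it is nevertheless determined by the additive category $\underline{\md}\,\Lambda$.
\end{Example}

To get examples for all $d$ we glue sinks to sources, as in \cite{MV80}. Let $\Lambda_0$ be a basic algebra whose quiver has no isolated vertices. Fix pairwise disjoint pairs $(p,q)$, where $p$ is a sink and $q$ is a source. Thus $S_p$ is projective and $S_q$ is injective. Let $\Lambda\subset\Lambda_0$ be the subalgebra spanned by $\rad\Lambda_0$, the idempotents $e_p+e_q$, and the idempotents of the remaining vertices. Let $G\colon\md\Lambda_0\to\md\Lambda$ be the restriction functor.

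\begin{Lemma}\label{lem:gluing}
If $M_0$ is a $d\bZ$-cluster tilting $\Lambda_0$-module, then $GM_0$ is a $d\bZ$-cluster tilting $\Lambda$-module.
\end{Lemma}

\begin{proof}
The functor $G$ is exact, and $GS_p\cong GS_q$ for each pair. It is also dense. Indeed, at a glued vertex of a $\Lambda$-module one assigns the image of the incoming arrows to $p$ and a complement to $q$. The indecomposable projective $\Lambda$-modules are the $GP_i$, where $i$ is not one of the sinks $p$. If $Z$ has no summand $S_q$, then comparing components at the glued vertices gives
\begin{equation}\label{eq:glue}
\Hom_\Lambda(GY,GZ)\cong\Hom_{\Lambda_0}(Y,Z)\oplus\bigoplus_{(p,q)}\Hom_k(Ye_q,Ze_p),
\end{equation}
naturally in $Y$. The second summand is an exact functor of $Y$.

Let $Y,Z\in\add M_0$. Both $S_p$ and $S_q$ lie in $\add M_0$. So without changing $GY$ and $GZ$, we may assume that $Y$ has no summand $S_p$ and that $Z$ has no summand $S_q$. Then $\Ext^j(Y,S_p)=0$ for $0\leq j<d$. Hence $G$ sends the first $d$ terms of the minimal projective resolution of $Y$ to projective modules. It follows that $\Omega^dGY\cong G\Omega^dY$ in the stable category. By \eqref{eq:glue} it also follows that
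\[
\Ext^j_\Lambda(GY,GZ)\cong\Ext^j_{\Lambda_0}(Y,Z)=0\qquad\text{for }0<j<d.
\]
Since $G$ is exact and dense, every $\Lambda$-module has a resolution and a coresolution by $\add GM_0$ as in Proposition \ref{prop:ct} (1). This proves the claim.
\end{proof}

\begin{Example}\label{ex:glued}
Let $H$ be the path algebra of $1\leftarrow2\to3$. Put $\Lambda_1=H^{\otimes_k d}$ and $\Lambda_2=\Lambda_1^{\mathrm{op}}$. By \cite[Corollary 1.5]{HI11}, both algebras have global dimension $d$ and a $d$-cluster tilting module, which is then $d\bZ$-cluster tilting.

The algebra $\Lambda_1$ has one source and $2^d$ sinks. The $d$-th syzygy of the simple module $S$ at the source is the direct sum of the simple modules at the sinks. The algebra $\Lambda_2$ has $2^d$ sources and one sink. The $d$-th syzygy of the simple module at any source is the simple module at the sink.

In $\Lambda_0=\Lambda_1\times\Lambda_2$, glue the sinks of $\Lambda_1$ bijectively to the sources of $\Lambda_2$, and glue the sink of $\Lambda_2$ to the source of $\Lambda_1$. By Lemma \ref{lem:gluing}, the resulting algebra $\Lambda$ has a $d\bZ$-cluster tilting module, and
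\[
\Omega^{2d}S\cong S^{2^d}.
\]
Hence $\Dsg(\Lambda)$ is not Hom-finite. In particular, in contrast to the case of higher Nakayama algebras, it is not equivalent to the singularity category of any Iwanaga-Gorenstein finite-dimensional algebra.
\end{Example}

\end{document}
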